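# Fourier–Mukai partners of surfaces in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Fourier–Mukai partners of smooth projective surfaces, minimal or not, over an algebraically closed field of any characteristic, and we show that every surface has finitely many. The new cases are K3 and Enriques surfaces in characteristic 2, and quasi-bielliptic and quasi-elliptic surfaces. The main tool extracts a stable sheaf from the image of the generic point under an equivalence, and shows that this sheaf determines the point. It uses neither a Torelli theorem nor a lift to characteristic zero.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge 0$. Surfaces are smooth, connected and projective, and $D(X)$ is the bounded derived category of coherent sheaves. A *partner* of $X$ is a smooth projective variety $Y$ with a $k$-linear exact equivalence $D(Y)\simeq D(X)$. It is *nontrivial* if $Y\not\cong X$.

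A *genus one fibration* is a morphism $\pi\colon X\to C$ onto a smooth curve whose generic fibre $X_\eta$ is geometrically integral of arithmetic genus one. It is *elliptic* if $X_\eta$ is smooth, and *quasi-elliptic* otherwise. The latter forces $p\in\{2,3\}$. We write $f$ for the class of a fibre. The *index* $\lambda$ is the positive generator of $f\cdot\operatorname{Num}(X)$. For elliptic $\pi$, let $J^b(X)\to C$ be the relatively minimal model of $\operatorname{Pic}^b_{X_\eta}$.

### Previous results

Bridgeland and Maciocia [BM] classified the partners of minimal complex surfaces and proved that they are finite in number. Kawamata [Ka] removed the minimality hypothesis. In positive characteristic the following is known.

* **K3 surfaces, $p\ne2$.** Partners are moduli spaces of sheaves, are finite in number, and are trivial if $\rho=22$ (Lieblich–Olsson [LO]).
* **Abelian surfaces.** Partners are finite in number (Orlov [Or2]) and are described by moduli of sheaves (Honigs–Lombardi–Tirabassi [HLoT]).
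* **Enriques surfaces with $p\geq3$ and bielliptic surfaces with $p\ge5$** have no nontrivial partners (Honigs–Lieblich–Tirabassi [HLiT]).
* **Bielliptic surfaces** have no nontrivial partners in any characteristic (Tochitani [To], 2026). This does not include quasi-bielliptic surfaces.
* **Relatively minimal elliptic surfaces of nonzero Kodaira dimension** have as partners exactly the $J^b(X)$ with $\gcd(b,\lambda)=1$ (Uehara–Watanabe [UW], extending [Br1, BM]).

### Results

**Theorem A.** *Let $X$ be a surface over an algebraically closed field of any characteristic. Then $X$ has finitely many partners up to isomorphism. If $Y$ is a nontrivial partner, one of the following holds.*

1. *$X$ and $Y$ are abelian surfaces, and $Y$ is a fine moduli space of stable sheaves on $X$.*
2. *$X$ and $Y$ are K3 surfaces, $\rho(X)\neq22$, and $Y$ is a fine moduli space of stable sheaves on $X$.*
3. *$X$ has nonzero Kodaira dimension and a relatively minimal elliptic fibration, and $Y\cong J^b(X)$ with $\gcd(b,\lambda)=1$.*

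Here a fine moduli space means a projective connected component of a moduli space of stable sheaves that carries a universal family.

To my knowledge, the following parts of Theorem A are new. They complete the classification and the finiteness theorem.

* **Enriques surfaces in characteristic 2**, of all three types, have no nontrivial partners. This case is noted as unknown in [LNSZ].
* **K3 surfaces in characteristic 2** have finitely many partners, all of them moduli spaces of sheaves. The supersingular ones have no nontrivial partners.
* **Quasi-bielliptic surfaces**, and more generally all surfaces with a quasi-elliptic fibration, have no nontrivial partners (Corollary 8.1).

The main new ingredient is Theorem 3.4. Suppose $\omega_X$ is numerically trivial. The theorem says that the image of the generic point of $Y$ under an equivalence has exactly one non-constant stable factor, and that this factor identifies $Y$ birationally with a moduli space of sheaves. Even over $\mathbb C$, this gives a proof without the Torelli theorem that partners of K3 surfaces are moduli spaces. Compare Kawatani's approach in Picard rank one [Kt].

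The uniqueness of a "semirigid" factor goes back to Mukai [Mu2] and is used in [HMS, BB]. What we add is that the factor remembers the point. We then choose such a factor of least possible rank. Lowering the rank by relative Fourier–Mukai transforms is an idea of Potter (see the erratum in [BM]), also used in [To].

Three known parts of Theorem A are quoted and not reproved: finiteness for abelian surfaces, finiteness for K3 surfaces with $p\notin\{2,3\}$, and the case $\rho=22$ for $p\ge5$.

## 2. Conventions and standard facts

Fix an equivalence $\Phi\colon D(Y)\to D(X)$. Write $\omega$ for $\omega_X$ and for its class, and $\equiv$ for numerical equivalence. An object $E$ is *invariant* if $E\otimes\omega\cong E$. Put $e(E)=\dim\operatorname{Ext}^1(E,E)$. Stability means Gieseker stability of pure sheaves with respect to a polarisation $H$. The following facts hold in every characteristic.

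**(F1)** [Or1, Hu1, LO] The functor $\Phi$ has a kernel $\mathcal P\in D(Y\times X)$, and $\mathcal P\otimes\omega_X\cong\mathcal P\otimes\omega_Y$. The dual of $\mathcal P$, its transpose, and its base change to any field extension are kernels of equivalences. The variety $Y$ is a surface, and $\omega_Y$ has the same order as $\omega_X$. The sum of the even Betti numbers is the same for $X$ and $Y$.

**(F2)** [BoM] If $\omega\equiv0$, then $\omega$ is torsion. In that case $X$ is K3, Enriques, abelian or (quasi-)bielliptic according as $b_2=22,10,6$ or $2$. So $Y$ is of the same kind. Birational surfaces with numerically trivial canonical class are isomorphic.

**(F3)** [La, HL] Semistable sheaves of a numerical class $v$ have a projective moduli space $M_H(v)$, also over a mixed characteristic base. The locus $M^s$ of geometrically stable sheaves is the base of a principal $\mathrm{PGL}_N$-bundle $Q\to M^s$, with $Q$ open in a Quot scheme. The obstruction to a universal family on $M^s$ is a Brauer class. It vanishes if $\chi(w,v)=1$ for some class $w$.

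Semistability is preserved by field extension. A stable sheaf with only scalar endomorphisms is geometrically stable [HL, 1.3.7, 1.5.10]. On a K3 surface, $M^s$ is smooth [Mu1, In2].

**(F4)** [In1, Li; LO, §5] Complexes with only scalar endomorphisms and no negative self-extensions are parametrised by an algebraic space $\mathrm{Spl}_X$, with tangent spaces $\operatorname{Ext}^1(E,E)$. It contains $X$ and every $M^s$ as open subspaces. Equivalences and derived duality induce isomorphisms between these spaces.

**(F5)** (Acyclicity lemma.) Let $R^0\to\dots\to R^n$ be a complex of finite free modules over a regular local ring of dimension $d$, with cohomology of finite length. If $n=d$, it has cohomology only in degree $n$. If $n<d$, it is exact.

## 3. The stable core of the generic point

### Decomposition into blocks

Let $K\supset k$ be any field. Call a triangle $A\to E\to B\to A[1]$ in $D(X_K)$ *admissible* if $A$ and $B$ are invariant and $\operatorname{Hom}(A,B)=0$. Serre duality then gives $\operatorname{Ext}^2(B,A)=0$.

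**Lemma 3.1** (Mukai). *In an admissible triangle, $e(A)+e(B)\le e(E)$.*

*Proof.* Let $i\colon A\to E$ and $q\colon E\to B$ be the maps. Consider the vector space of triples $(\alpha,\varepsilon,\beta)$ of degree one endomorphisms of $A,E,B$ with $\varepsilon i=i[1]\alpha$ and $q[1]\varepsilon=\beta q$. Since $\operatorname{Hom}(B,A[2])=0$, axiom TR3 extends every pair $(\alpha,\beta)$ to a triple. If $\varepsilon=0$, then $\alpha$ factors through a map $A\to B$ and $\beta$ through a map $A[1]\to B[1]$, so both vanish. ∎

Let $E\ne0$ be invariant, and assume:

$(*)$ either $\omega\equiv0$, or $\omega$ is trivial on a neighbourhood of $\operatorname{Supp}E$.

Then twisting by $\omega$ preserves the numerical class and the stability of sheaves supported in $\operatorname{Supp}E$. A *block of type $S$* is a nonzero invariant semistable sheaf whose Jordan–Hölder factors over $K$ all have the form $S\otimes\omega^j$.

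By a finite succession of admissible triangles, $E$ decomposes into shifts of blocks. To see this, first use the truncation functors, then the torsion filtration, and then the Harder–Narasimhan filtration. These are canonical, so all the terms are invariant.

We are left with invariant semistable sheaves $G$. Work in the finite length abelian category of semistable sheaves with the reduced Hilbert polynomial of $G$. Choose a simple subobject $S\subset G$. Let $A\subset G$ be the largest subobject whose factors are twists of $S$ by powers of $\omega$. Then $A$ is a block, the triangle $A\to G\to G/A$ is admissible, and we continue with $G/A$.

The blocks obtained in this way are the graded pieces of filtrations of the cohomology sheaves of $E$. We also allow decompositions that begin with other admissible triangles.

**Lemma 3.2.** *Assume $(*)$, and let $G$ be a block of type $S$.*

(a) *If $\chi(S,S)\le0$, then $e(G)\ge2$. If equality holds, $G$ is geometrically stable.*

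(b) *If $\omega\equiv0$ and $\chi(S,S)>0$, then $S=T_K$ for a stable sheaf $T$ on $X$ that is an isolated point of its moduli space. Moreover $G$ is defined over $k$.*

*Proof.* (a) If $G$ has $m$ factors, then $e(G)=2\dim\operatorname{End}(G)-m^2\chi(S,S)\ge2$. Equality forces $\operatorname{End}(G)=K$. By invariance, $S$ is both a quotient and a subsheaf of $G$. The composite $G\to S\to G$ is then an isomorphism, so $G=S$. Now apply (F3).

(b) Let $T,T'$ be stable sheaves over $\bar K$ with the same reduced Hilbert polynomial and $\chi(T,T')>0$. By Serre duality, $T'\cong T$ or $T'\cong T\otimes\omega$. In particular, a stable sheaf $T$ with $\chi(T,T)>0$ is isolated in its moduli space, so it is defined over $k$.

Two factors $T,T'$ of $S_{\bar K}$, possibly equal, satisfy $\chi(T,T')>0$. Hence $\chi(T,T)>0$, and $T$ is defined over $k$. Restrict scalars from a finite extension of $K$ over which a Jordan–Hölder filtration is defined. This shows that $T_K$ is a factor of some $S^{\oplus n}$. Thus $S\cong T_K$.

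Suppose $T\not\cong T\otimes\omega$. Then $\chi(T,T)=1-e(T)$ is positive, so it equals 1. For each $j$, the spaces $\operatorname{Hom}(T,T\otimes\omega^j)$ and $\operatorname{Ext}^2(T,T\otimes\omega^j)$ have total dimension at most one. Hence $\operatorname{Ext}^1(T,T\otimes\omega^j)=0$, and $G$ is a direct sum of twists of $T_K$.

Suppose $T\cong T\otimes\omega$. Then $e(T)=2-\chi(T,T)\le1$. The iterated extensions of $T_K$ form a length category with one simple object, whose endomorphism ring is $K$ and whose $\operatorname{Ext}^1$ has dimension at most one. Such a category is equivalent to that of finite length modules over a quotient of $K[[t]]$ (see [Ga]). Its indecomposables are $T_1=T_K,T_2,\dots$, where $T_{n+1}$ is the unique nonsplit extension of $T_n$ by $T_1$, as long as one exists. Since $\operatorname{Ext}^1$ commutes with field extension, each $T_n$ is defined over $k$ by induction. ∎

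### $Y$-points

From now on $K=k(Y)$.

**Definition 3.3.** A *$Y$-point* is an invariant object $E\in D(X_K)$ with $\operatorname{End}(E)=K$ and no negative self-extensions, whose classifying map $\operatorname{Spec}K\to\mathrm{Spl}_X$ extends to an open immersion of a dense open subset $U\subset Y$. It is *primitive* if $\chi(G_K,E)=1$ for some $G\in D(X)$.

A $Y$-point has $e(E)=2$ and $\chi(E,E)=0$. Autoequivalences of $D(X)$ and derived duality preserve $Y$-points.

Let $\delta\in Y(K)$ be the tautological point. By (F1) and (F4),
$$E_\Phi:=\Phi_K(\mathcal O_\delta)$$
is a $Y$-point. It is primitive, as one sees by taking $G=\Phi(\mathcal O_Y)$.

**Theorem 3.4.** *Assume $\omega\equiv0$. In any decomposition of a $Y$-point $E$ into shifts of blocks by admissible triangles, exactly one block $F$ has $\chi(F,F)\le0$. This block is a geometrically stable sheaf and is again a $Y$-point.*

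We call $F$ a *core* of $E$. Its numerical class may differ from that of $E$.

*Proof.* By Lemmas 3.1 and 3.2, there is at most one such block $F$. If it exists, it is geometrically stable with $e(F)=2$. All other blocks are defined over $k$.

*Step 1: a field of definition for the blocks.* If $F$ exists, let $L\subset K$ be the residue field of the point $[F]\in M^s$. The fibre $Q_L$ of $Q\to M^s$ is a smooth geometrically integral $L$-variety. Let $L'$ be its function field, and let $K'$ be the function field of $Q_L\otimes_LK$. Then $K'/K$ is separable, and $K\cap L'=L$ inside $K'$. The universal quotient on $Q$ shows that $F_{K'}$ is defined over $L'$.

If $F$ does not exist, put $L=L'=k$ and $K'=K$. In both cases we shall prove that $K=L$.

*Step 2: a rational parameter space.* Call $G\in D(X_{K'})$ *rational* if there exist an open subscheme $T$ of an affine space over $L'$, a perfect complex $\mathcal G$ on $X\times_kT$, and an $L'$-morphism $t\colon\operatorname{Spec}K'\to T$ with $\mathcal G_t\cong G$. All the blocks are rational, with $T=\operatorname{Spec}L'$.

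We claim that in an admissible triangle $A\to G\to B$ with $A$ and $B$ rational, $G$ is rational. Taking a product of parameter spaces, we may write $A=\mathcal A_t$ and $B=\mathcal B_t$ with the same $(T,t)$.

Since $\operatorname{Ext}^2(B,A)=0$, we may shrink $T$ to an affine neighbourhood of $t$ on which
$$R\mathrm{pr}_{T*}R\mathcal Hom(\mathcal B,\mathcal A)$$
is represented by a bounded complex $R^\bullet$ of finite free modules with $R^2=0$. Let $T'\cong T\times\mathbb A^n$ be the total space of $R^1$. Its tautological section is a cocycle, so it defines a morphism $\mathcal B\to\mathcal A[1]$ on $X\times T'$. Every element of $\operatorname{Ext}^1(B,A)$ is the value of this morphism at a $K'$-point of $T'$ above $t$. The shifted cone of the morphism proves the claim.

Thus $E_{K'}$ is rational, say $E_{K'}=\mathcal G_t$. The conditions defining $\mathrm{Spl}_X$ are open, and $U$ is open in $\mathrm{Spl}_X$. After shrinking $T$, we obtain a $k$-morphism
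$$g\colon T\to U\subset Y$$
such that $g\circ t$ is the canonical map $\operatorname{Spec}K'\to\operatorname{Spec}K\to Y$.

In particular $g$ is dominant. Since $K'/K$ is separable, the map $\Omega_{K/k}\otimes K'\to\Omega_{K'/k}$ is injective. So the map of vector bundles $g^*\Omega_{Y/k}\to\Omega_{T/k}$ is injective at $t$, and hence at the generic point of $T$.

*Step 3: $g$ is constant over $L'$.* Let $x_1,\dots,x_n$ be the coordinates on $T$. Fix $i$ and put $P=L'(x_j:j\ne i)$. Then $g$ induces a $k$-morphism $h\colon\mathbb P^1_P\to Y$ and an injection
$$h^*\Omega_{Y/k}\hookrightarrow\Omega_{\mathbb P^1_P/k}=\mathcal O(-2)\oplus(\mathcal O\otimes_P\Omega_{P/k}).$$
So no summand of $h^*\Omega_{Y/k}$ has positive degree. The total degree is zero, because $\omega_Y$ is torsion. Therefore $h^*\Omega_{Y/k}$ is trivial.

Suppose $\mathbb P^1_P\to Y_P$ is not constant. Over $\bar P$ it factors through the normalisation $\nu\colon\mathbb P^1\to Y_{\bar P}$ of its image. The nonzero map $\nu^*\Omega_Y\to\mathcal O(-2)$ pulls back to a nonzero map from a trivial bundle to a negative line bundle. This is impossible.

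Hence $g^*K\subset P$ for every $i$, so $g^*K\subset L'$. Composing with $t$ shows that $K\subset L'$ inside $K'$. Thus $K=L$.

*Step 4: conclusion.* Since $K\ne k$, the block $F$ exists. The point $[F]\in M^s$ has residue field $K$, of transcendence degree $2=e(F)$. So $M^s$ is smooth of dimension two at this point, with local ring $K$. Therefore $\operatorname{Spec}K\to M^s$ spreads out to an open immersion. ∎

## 4. Sheaves on genus one fibres

The next lemma is due to Atiyah [At] for smooth curves; see [BK] for singular ones. We include a proof that covers cuspidal curves in characteristics 2 and 3.

**Lemma 4.1.** *Let $\Gamma$ be an integral projective curve with trivial dualising sheaf over an algebraically closed field. Consider stable torsion-free sheaves on $\Gamma$ of given rank $a>0$ and Euler characteristic $b$. At most one of them is not locally free, and the locally free ones are determined by their determinants.*

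*Proof.* After twisting, assume $0<b\le a$. Let $F$ be such a sheaf. Then $H^1(F)=\operatorname{Hom}(F,\mathcal O)^*=0$, so $h^0(F)=b$.

The image of the evaluation map $\mathcal O^b\to F$ is globally generated, so it splits as $\mathcal O^m\oplus I$ with $\operatorname{Hom}(I,\mathcal O)=0$. If $I\ne0$, then $\chi(I)=h^0(I)>\operatorname{rk}I$, contrary to stability. So $I=0$ and $m=b$, and we have an exact sequence
$$0\to\mathcal O^b\to F\to F'\to0.$$

We claim that $F'$ has length one or is stable and torsion-free. If not, it has a proper subsheaf $G'$, either of length one or stable, whose rank $a'$ and Euler characteristic $b'>0$ satisfy $b'/(a'+b')\ge b/a$. We have $\dim\operatorname{Ext}^1(G',\mathcal O)=h^0(G')=b'$. So the preimage of $G'$ in $F$ splits as $\mathcal O^{b-n}\oplus G$, where $n\le b'$, $\operatorname{rk}G=a'+n$ and $\chi(G)=b'$. The proper subsheaf $G\subset F$ contradicts stability. This proves the claim.

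Now $\dim\operatorname{Ext}^1(F',\mathcal O)=b$, and $F$ has no summand $\mathcal O$. So $F$ is the universal extension of $F'$ by $\mathcal O$, and is determined by $F'$. Also, $F$ is locally free if and only if $F'$ is perfect, and then $\det F=\det F'$.

Induction on the rank reduces us to the sheaves $\mathcal O_x$. The curve $\Gamma$ has at most one singular point, and a smooth point $x$ is determined by $\det\mathcal O_x=\mathcal O(x)$. ∎

**Proposition 4.2.** *Let $\pi\colon X\to C$ be a genus one fibration and put $\kappa=k(C)$. Let $F$ be a $Y$-point that is a geometrically stable sheaf, and put $b=\chi(F)$. Assume that $\operatorname{Supp}F_{\bar K}$ is irreducible and is a whole fibre of $\pi_{\bar K}$.*

*Then $F$ lies over a point $c\in C(K)$ that defines an inclusion $\kappa\subset K$, and $K$ is $\kappa$-isomorphic to the function field of $\operatorname{Pic}^b_{X_\eta}$. If $F$ is primitive, then $\gcd(b,\lambda)=1$.*

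*Proof.* The local ring of $C_K$ at the point under the support acts on $F$ through $\operatorname{End}(F)=K$. So $F$ is a sheaf on the scheme-theoretic fibre $X_c$ for some $c\in C(K)$.

Suppose $c\in C(k)$. Write $X_c=m\Gamma$ with $\Gamma$ integral, necessarily of arithmetic genus one. The natural map $F(-\Gamma)\to F$ is a nonsurjective map between stable sheaves with the same Hilbert polynomial, so it is zero. Hence $F$ is a sheaf on $\Gamma_K$. By Lemma 4.1, moduli spaces of stable sheaves on $\Gamma$ have dimension at most one. This contradicts the fact that $[F]\in M^s$ has residue field $K$.

So $c$ defines an inclusion $\kappa\subset K$, and $F$ is a stable sheaf of some rank $a$ on $X_\eta\otimes_\kappa K$. Let $N$ be the moduli space over $\kappa$ of geometrically stable sheaves on $X_\eta$ with invariants $(a,b)$. The map $\operatorname{Spec}K\to M^s$ factors through $N$, so its image in $N$ also has residue field $K$. This field has transcendence degree one over $\kappa$. By Lemma 4.1, the image therefore lies in the locally free locus $N^\circ$.

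The scheme $N^\circ$ is smooth. The tangent map of $\det\colon N^\circ\to\operatorname{Pic}^b_{X_\eta}$ at a bundle $V$ is the trace $H^1(\mathcal End\,V)\to H^1(\mathcal O)$. This is dual to the isomorphism $H^0(\mathcal O)\to\operatorname{End}V$. So $\det$ is étale. It is injective on geometric points by Lemma 4.1, so it is an open immersion. This identifies $K$.

The last assertion follows from $\chi(G,F)=b\operatorname{rk}G-a\,c_1(G)\cdot f$. ∎

We have $\operatorname{Pic}^b\cong\operatorname{Pic}^{-b}\cong\operatorname{Pic}^{b+\lambda}$, and $\operatorname{Pic}^1$ is the smooth locus of $X_\eta$. So in Proposition 4.2:

$$\text{if } b\equiv\pm1\pmod\lambda,\text{ then } Y \text{ is birational to } X \text{ over } C.\tag{4.3}$$

## 5. Numerically nontrivial canonical class

The support arguments in this section adapt those of [BM] and [Ka].

**Proposition 5.1.** *If $\omega\not\equiv0$ and $Y\not\cong X$, then case 3 of Theorem A holds.*

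*Proof.* Let $Z=\operatorname{Supp}\mathcal P$, with fibres $Z_y=\operatorname{Supp}\Phi(\mathcal O_y)\subset X$ and $Z^x\subset Y$. These are supports of simple objects, so they are nonempty and connected.

The cohomology sheaves of $\Phi(\mathcal O_y)$ are invariant. Taking determinants, on $X$ or on the normalisation of a curve, shows that $Z_y\ne X$ and that $\omega\cdot\Gamma=0$ for every curve $\Gamma\subset Z_y$. Likewise $Z^x\ne Y$. Hence a general $Z_y$ avoids any given finite subset of $X$.

*Step 1: every $Z_y$ is a curve.* Otherwise $E_\Phi$ has finite support, by semicontinuity. By Lemmas 3.1 and 3.2(a), it is then a shift of $\mathcal O_x$ for some $x\in X(K)$. So $Z$ contains the graph of a birational map $Y\dashrightarrow X$.

Let $W$ be a resolution of the closure of this graph, with projections $q_X$ and $q_Y$. Some cohomology sheaf $\mathcal H$ of $\mathcal P$ pulls back to a sheaf of positive rank on $W$. Taking determinants in $\mathcal H\otimes\omega_X\cong\mathcal H\otimes\omega_Y$ gives $q_X^*\omega_X\equiv q_Y^*\omega_Y$. So the relative canonical divisors $R_X,R_Y$ of the two projections are numerically equivalent.

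Write $R_X-R_Y=A-B$, with $A$ and $B$ effective and without common components. Then $A^2=B^2=A\cdot B\ge0$. Since $A$ is $q_X$-exceptional and $B$ is $q_Y$-exceptional, both vanish. Thus $q_X$ and $q_Y$ contract the same curves, and $X\cong Y$. This is a contradiction.

*Step 2: the fibration.* Given $y$, choose a point on each component of $Z_y$. For general $y'$, the curve $Z_{y'}$ avoids these points, so $Z_y\cap Z_{y'}$ is finite. This intersection is the support of $R\mathcal Hom(\Phi\mathcal O_y,\Phi\mathcal O_{y'})$, which has zero hypercohomology. So it is empty.

We thus obtain infinitely many disjoint integral curves $\Gamma_i$ with $\omega\cdot\Gamma_i=0$. Since $\operatorname{Num}(X)$ has finite rank, the Hodge index theorem shows that all but finitely many have $\Gamma_i^2=0$. Discard the others. The remaining curves have arithmetic genus one. For large $n$, adjunction gives
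$$h^0\big(\omega(\Gamma_1+\dots+\Gamma_n)\big)\ge n-h^1(\omega)\ge2.$$

The moving part $M$ of this linear system has $M\cdot\Gamma_1=0$. So $M^2=0$, and $|M|$ has no base points. Stein factorisation gives $\pi\colon X\to C$, with geometrically integral generic fibre [Bă, 7.3]. Its fibre class $f$ is proportional to $\Gamma_1$. Hence $\omega\cdot f=0$, and $\pi$ is a genus one fibration.

A general $Z_y$ misses $\Gamma_1$ and contains no component of a nonintegral fibre. So it is an integral fibre. Every $Z_y$ misses a general one, so every $Z_y$ is vertical. The curves $Z_y$ cover $X$, so each component of each fibre lies in some $Z_y$ and has $\omega$-degree zero. Therefore $\pi$ is relatively minimal.

By the canonical bundle formula, $\omega\equiv tf$ for some $t$, and $t\ne0$ by hypothesis. So $X$ has nonzero Kodaira dimension.

*Step 3: identifying $Y$.* The support of $E_\Phi$ is a geometrically integral fibre over a nonconstant point. The bundle $\omega$ is trivial near it, and all sheaves $S$ supported on it have $\chi(S,S)=0$. By Lemmas 3.1 and 3.2(a), $E_\Phi$ is a shift of a geometrically stable sheaf. Proposition 4.2 gives a map $c\colon Y\dashrightarrow C$ and identifies $K$ with the function field of $\operatorname{Pic}^b_{X_\eta}$, where $\gcd(b,\lambda)=1$.

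Apply Steps 1 and 2 to the transposed kernel. They show that $Y$ has a relatively minimal genus one fibration whose general fibres are the curves $Z^x$. The map $c$ is constant on these curves, and $k(C)$ is algebraically closed in $K$. So this fibration is $c$. If $\pi$ is elliptic, we conclude that $Y\cong J^b(X)$.

If $\pi$ is quasi-elliptic, its curve of cusps has fibre degree $p\le3$ [BoM, III]. So $\lambda\le3$, and $b\equiv\pm1\pmod\lambda$. By (4.3) and the uniqueness of relatively minimal models [Liu, 9.3.21], we get $Y\cong X$, a contradiction. ∎

## 6. Numerically trivial canonical class: moduli spaces

In Sections 6 and 7 we assume $\omega\equiv0$. We first record the usual criterion for an equivalence, with a proof valid in every characteristic.

**Lemma 6.1.** *Let $M$ be a connected component of $M^s$ that is a smooth projective surface. Suppose it has a universal family $\mathcal U$ whose members are invariant. Then $\mathcal U$ is the kernel of an equivalence $\Theta\colon D(M)\to D(X)$.*

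*Proof.* We have $\chi(\mathcal U_m,\mathcal U_m)=1-2+1=0$. So $\operatorname{Ext}^*(\mathcal U_m,\mathcal U_n)=0$ for $m\ne n$. Let $\Theta^L$ be the left adjoint of $\Theta$, and put $R=\Theta^L\Theta(\mathcal O_m)$. Then $\operatorname{Ext}^i(R,\mathcal O_n)=\operatorname{Ext}^i(\mathcal U_m,\mathcal U_n)$.

Hence $R$ is supported at $m$, where its minimal free complex has ranks $1,2,1$ in degrees $-2,-1,0$. By (F5), $R=\mathcal O/I$ for an ideal $I$ contained in the maximal ideal $\mathfrak m$.

The counit $R\to\mathcal O_m$ is nonzero. The induced map $\operatorname{Ext}^1(\mathcal O_m,\mathcal O_m)\to\operatorname{Ext}^1(R,\mathcal O_m)$ is the Kodaira–Spencer map, so it is injective. The long exact sequence gives $\operatorname{Hom}(\mathfrak m/I,\mathcal O_m)=0$. So the counit is an isomorphism.

Thus $\Theta$ is fully faithful on the spanning class $\{\mathcal O_m\}$, and it is compatible with the Serre functors on these objects. It is therefore an equivalence ([Br2]; [Hu1, 1.49, 1.56]). ∎

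Let $\mathcal C$ be the smallest class of objects of $D(X_K)$ that contains $E_\Phi$ and is closed under three operations: autoequivalences of $D(X)$, derived duality, and taking cores for any polarisation and any decomposition. By Theorem 3.4, all its members are $Y$-points.

Fix an ample class $H_0$. The *size* of a pure sheaf $F$ is $(2,\operatorname{rk}F)$, $(1,c_1(F)\cdot H_0)$ or $(0,\operatorname{length}F)$, according to the dimension of $F$. Order sizes lexicographically. Call $F$ *minimal* if it is a pure sheaf in $\mathcal C$ of least size.

Minimal sheaves exist, and their twists by line bundles are minimal. The blocks of a pure sheaf have the same dimension as the sheaf, and the second entries of their sizes add up. So a minimal sheaf is its own core, whatever the polarisation. Thus:

$$\text{a minimal sheaf is geometrically stable for every polarisation.}\tag{6.2}$$

If a minimal sheaf has dimension zero, then $Y$ is birational to $X$, and so $Y\cong X$.

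**Proposition 6.3.** *Let $X$ be abelian or (quasi-)bielliptic. Then $Y$ is a fine moduli space of stable sheaves on $X$, and every member of $\mathcal C$ is primitive.*

*Proof.* There is no curve of negative self-intersection on $X$. In the (quasi-)bielliptic case this holds because $\rho=2$ and $X$ has two fibrations. So torsion sheaves $S$ have $\chi(S,S)=-c_1(S)^2\le0$. Stable sheaves of positive rank move under twisting by $\operatorname{Pic}^0(X)$. By Lemma 3.2(b), no block has $\chi>0$.

Lemmas 3.1 and 3.2(a), applied over $k$, now show that each $\Phi(\mathcal O_y)$ is a shift of a stable sheaf. The shift is locally constant in $y$. So, up to shift, the open immersion $Y\to\mathrm{Spl}_X$ identifies $Y$ with a connected component of $M^s$, with universal family $\mathcal P$.

Likewise, a core of a $Y$-point is just a shift of it. So every member of $\mathcal C$ has the form $E_{\Phi'}$ for an equivalence $\Phi'$, and is primitive. ∎

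**Proposition 6.4.** *Let $X$ be a K3 surface. Then every minimal sheaf is primitive. Moreover $Y\cong M_H(v)$ for some $H$ and $v$ such that every semistable sheaf of class $v$ is stable and $\chi(w,v)=1$ for some $w$.*

*Proof.* Let $F$ be minimal, with Mukai vector $v=(r,D,s)$, so that $v^2=0$. The case $\dim F=0$ is clear. If $r=0$, twist $F$ so that $s\ne0$.

*Choice of $H$.* We choose $H$ so that all factors $v_i=(r_i,D_i,s_i)$ of semistable sheaves of class $v$ are proportional to $v$. This is possible by the usual wall argument, as follows.

If $r>0$, the classes $\xi_i=D_i/r_i-D/r$ are orthogonal to $H$ and have bounded denominators. They satisfy $\sum r_i\xi_i^2=\sum v_i^2/r_i\ge-2r$. So the nonzero $\xi_i$ define a locally finite set of walls in the ample cone.

If $r=0$, the classes $sD_i-s_iD$ are orthogonal to $H$. They lie in a finite set, since $D_i$ and $D-D_i$ are effective and $|s_i|\le|s|$. In both cases we take $H$ off the walls.

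*There is no boundary.* By (6.2), $F$ is $H$-stable. Let $M$ be the closure of $[F]$ in $M_H(v)$, and suppose that $M\not\subset M^s$. Then there is a family $\mathcal G$ over a smooth pointed curve $(B,0)$ with $\mathcal G_0$ strictly semistable and $\mathcal G_b$ stable for $b\ne0$.

Let $S\subset\mathcal G_0$ be the first step of a Jordan–Hölder filtration. Its Mukai vector is isotropic, so its moduli space is smooth of dimension two at $S$. Choose an étale neighbourhood $N$ of $S$ with a universal family $\mathcal S$.

On the smooth threefold $N\times B$, the complex $R\mathrm{pr}_*R\mathcal Hom(\mathcal S,\mathcal G)$ is perfect of amplitude $[0,2]$. By stability and $\chi(S,\mathcal G_b)=0$, its fibre at $(n,b)$ vanishes unless $b=0$ and $\mathcal S_n$ is a factor of $\mathcal G_0$. Its fibre at $(S,0)$ is nonzero. So its support is finite and nonempty, contrary to (F5).

*Conclusion.* Thus $M$ is a smooth projective component of $M^s$ with function field $K$. The obstruction to a universal family vanishes in $\operatorname{Br}(K)$, because $F$ exists over $K$. So it vanishes in $\operatorname{Br}(M)\subset\operatorname{Br}(K)$.

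By Lemma 6.1, the universal family induces an equivalence. Hence $M$ is a K3 surface birational to $Y$, so $M\cong Y$, and $F$ is primitive. A semistable sheaf of class $v$ not in $M$ would be orthogonal to all members of $M$, and these form a spanning class. So $M=M_H(v)$. ∎

## 7. Surfaces without nontrivial partners

**Theorem 7.1.** *Let $X$ be an Enriques surface, a (quasi-)bielliptic surface, or a K3 surface with $\rho=22$ and $p\in\{2,3\}$. Then $Y\cong X$.*

### Lattices and fibrations

Put $N=\operatorname{Num}(X)$. Let $\mathbb U$ be the even unimodular hyperbolic plane, and let $\mathcal W$ be the group generated by reflections in $(-2)$-curves. We use the following standard facts.

* On these surfaces, every nonzero isotropic class is carried by $\pm\mathcal W$ to a nef one. Every nonzero nef isotropic class is proportional to the fibre class $f$ of a genus one fibration [CDL, Ch. 2; Hu2, Ch. 2; BoM]. By the definition of $\lambda$, the vector $f/\lambda$ is primitive in the dual lattice $N^*$.
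* For an Enriques surface, $N\cong\mathbb U\oplus E_8(-1)$. Every genus one fibration has $\lambda=2$, and its Jacobian is a rational surface [CDL, §§1.5, 2.2, 4.10].
* For a K3 surface with $\rho=22$, we have $N^*/N\cong(\mathbb Z/p)^{2\sigma}$ with $\sigma\le10$. If $p=2$, then $u^2\in\mathbb Z$ for all $u\in N^*$ [Ar, RS]. Fibre classes are primitive in $N$, so $\lambda$ divides $p$.

**Lemma 7.2.** *Let $X$ be (quasi-)bielliptic. Then $N\cong\mathbb U$, with isotropic basis $e_1,e_2$. The two genus one fibrations have fibre classes $\lambda_ie_i$ and indices $\lambda_i$, and one of the following holds:*

(i) *$\lambda_1=1$ and $\lambda_2\in\{2,3,4,6\}$;*

(ii) *$\lambda_1,\lambda_2\in\{2,3\}$;*

(iii) *$\{\lambda_1,\lambda_2\}=\{2,4\}$ and $\omega$ has order $4$.*

*Proof.* We use the classification in [BoM]; see also the tables in [Ma]. We have $X=(A\times B)/G$. Here $A$ is an elliptic curve, $B$ is an elliptic curve or a cuspidal cubic, and $G\subset A$ is a finite subgroup scheme acting faithfully on $B$, not only by translations. The order $|G|$ lies in $\{2,3,4,6,8,9\}$.

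The groups of order 8 or 9 are $\mathbb Z/4\times\mathbb Z/2$ and $(\mathbb Z/3)^2$ for smooth $B$, and $\mu_4\times\mathbb Z/2$ and $\mu_3\times\mathbb Z/3$ for cuspidal $B$. In these cases $G(k)$ contains a nontrivial translation of the smooth locus of $B$. When $|G|=8$, the bundle $\omega$ has order 4.

The two fibrations are $\pi_1\colon X\to A/G$, with all fibres isomorphic to $B$, and $\pi_2\colon X\to B/G\cong\mathbb P^1$. The generic stabiliser of $G$ on $B$ is a finite subgroup scheme of an elliptic curve defined over $k$, so it is itself defined over $k$. By faithfulness it is trivial. Hence the general fibre of $\pi_2$ is $A$, and $f_1\cdot f_2=|G|$.

*Unimodularity.* The lattice $N$ is even, and $\rho=b_2=2$. By $\ell$-adic Poincaré duality, its discriminant is prime to every $\ell\ne p$.

At $p>0$ we follow Illusie's argument for Enriques surfaces [Il, II.7.3]. The operator $V$ on the $V$-adically complete module $H^2(W\mathcal O_X)$ has cokernel of dimension $h^2(\mathcal O_X)\le1$. Its kernel has dimension $h^1(\mathcal O_X)-1=h^2(\mathcal O_X)$. So this module has finite length, and $X$ is Hodge–Witt. Consequently
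$$H^2_{\rm cris}(X)/\mathrm{tors}=H^1(W\Omega^1_X)/\mathrm{tors}$$
by [IR, IV.4.5]. Since $\rho=b_2$, the de Rham–Witt Frobenius is bijective on this module, with fixed part $N\otimes\mathbb Z_p$ [Il, II.5]. So the module equals $N\otimes W(k)$. Crystalline Poincaré duality shows that the discriminant is prime to $p$.

Hence $N\cong\mathbb U$, $f_i=\lambda_ie_i$ and $\lambda_1\lambda_2=|G|$.

*The indices.* A fibration of index one has a section. A section of $\pi_2$ would be a rational curve, hence a fibre of $\pi_1$. This contradicts $f_1\cdot f_2>1$. So $\lambda_2>1$.

A section of $\pi_1$ gives a $G$-equivariant morphism from $A$ to the smooth locus of $B$. This morphism is constant. Indeed, for cuspidal $B$ the target is affine, and for smooth $B$ surjectivity would force $G$ to act by translations. So $G$ fixes a smooth point of $B$, which excludes $|G|\in\{8,9\}$. The list follows. ∎

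In particular, every genus one fibration on a surface in Theorem 7.1 has $\lambda\in\{1,2,3,4,6\}$.

### A relative transform

The following is a case of Bridgeland's construction [Br1]. We allow quasi-elliptic fibrations and wild fibres.

**Lemma 7.3.** *Let $\omega\equiv0$ and let $\pi\colon X\to C$ be a genus one fibration. There is an autoequivalence $\Psi$ of $D(X)$ with the following property, which persists after field extension. If $F$ is a vector bundle and $x$ is a smooth point of an integral fibre $\Gamma$, then the derived fibre of $\Psi(F)$ at $x$ has cohomology $H^*(\Gamma,F|_\Gamma(-x))$.*

*Proof.* Let $M$ be the moduli space of semistable sheaves of rank 0 with $c_1\equiv f$ and $\chi=-1$. It is projective, consists of stable sheaves, and has a universal family.

Let $X^\circ\subset X$ be the open set of points $x$ as in the statement. The rule $x\mapsto\mathcal O_\Gamma(-x)$ defines a morphism $X^\circ\to M$. It is a monomorphism: in families, the Fitting support recovers $\pi(x)$, and the line bundle on the fibre then recovers $x$. Let $J$ be the closure of the image.

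The sheaves $\mathcal O_\Gamma(-x)$ are invariant. By semicontinuity and stability, so is every sheaf $G$ in $J$. As $\chi(G,G)=-f^2=0$, we get $e(G)=2$. So $J$ is a smooth connected component of $M$, and $X^\circ\to J$ is an open immersion.

By Lemma 6.1, the universal family induces an equivalence. So $\omega_J\equiv0$, and $X^\circ\to J$ extends to an isomorphism $X\cong J$. Let $\Psi\colon D(X)\to D(J)=D(X)$ be given by the transposed kernel. The formula follows from base change. ∎

### Proof of Theorem 7.1

Let $F$ be a minimal sheaf. If $\dim F=0$, we are done.

**Case 1: $\dim F=1$.** We first show that the support of $F$ is irreducible over $K$. If not, let $A\subset F$ be the subsheaf of sections supported on one component. The triangle $A\to F\to F/A$ is admissible, and it produces a core of smaller size. This is a contradiction.

The geometric components of the support are therefore conjugate. They are numerically equivalent, since $\operatorname{Num}(X_{\bar K})=N$. As $c_1(F)^2=-\chi(F,F)=0$, each has self-intersection zero and is nef. So each is the support of a whole fibre of one genus one fibration. There is only one component, because $F$ is geometrically stable. Thus Proposition 4.2 applies.

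If $X$ is K3 or (quasi-)bielliptic, then $F$ is primitive by Propositions 6.3 and 6.4. So $b$ is a unit modulo $\lambda\in\{1,2,3,4,6\}$, and $b\equiv\pm1\pmod\lambda$.

If $X$ is Enriques, then $\lambda=2$. If $b$ were even, $Y$ would be birational to the Jacobian, which is rational. So $b$ is odd.

In all cases, (4.3) and (F2) give $Y\cong X$.

**Case 2: $F$ has rank $r>0$.** We shall derive a contradiction. Put
$$\Xi=\{c_1(F)/r: F\text{ minimal}\}\subset N\otimes\mathbb Q.$$
This set is stable under translation by $N$.

*(a) Minimal sheaves are locally free, their duals are minimal, and $\Xi=-\Xi$.*

The derived dual of $F$ lies in $\mathcal C$. Its cohomology sheaves are $F^*$ and the finite length sheaf $\mathcal Ext^1(F,\mathcal O)$. If the latter were nonzero, it would contribute a block with $\chi=0$. This block would be a zero-dimensional core, contrary to minimality.

*(b) $\Xi$ is stable under $\mathcal W$.*

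Let $R$ be a $(-2)$-curve. Write $F|_R=S^{\oplus m}\oplus V$, where $S=\mathcal O_R(a)$, $m>0$, and all summands of $V$ have degree greater than $a$. Let $F'$ be the kernel of $F\to S^{\oplus m}$.

The bundle $F'|_R$ is an extension of $V$ by $\mathcal O_R(a+2)^{\oplus m}$, so $\operatorname{Hom}(F',S)=0$. Since $\omega|_R$ is trivial, $F'$ and $S$ are invariant. So the triangle $F'\to F\to S^{\oplus m}$ is admissible.

By minimality, the resulting core has rank $r$. So it equals $F'$, and $F'$ is minimal. Therefore
$$0=\chi(F',F')=-2m\,\chi(F,S)+2m^2,$$
which gives $m=\chi(F,S)=r(a+1)-c_1(F)\cdot R$. With $\xi=c_1(F)/r$, we obtain
$$c_1(F')/r=\xi+(\xi\cdot R)R-(a+1)R.$$
Modulo $N$, this is the reflection of $\xi$ in $R$.

*(c) If $\xi\in\Xi$ and $f$ is the fibre class of a genus one fibration, then $\xi\cdot f\notin(0,2)$.*

Let $\xi=c_1(F)/r$ and $\mu=\xi\cdot f$. By (6.2), $F_{\bar K}$ is slope semistable for $H_0+nf$ for all $n\geq0$. Letting $n\to\infty$ shows that it is semistable on the generic fibre. So it is semistable on a general fibre $\Gamma$.

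The bundle $F|_\Gamma(-x)$ is then semistable of slope $\mu-1$. If $\mu\ne1$, it has only one nonzero cohomology group, of dimension $r|\mu-1|$. If $\mu=1$, it has no cohomology unless $\mathcal O_\Gamma(x)$ is one of the finitely many factors of $F|_\Gamma$.

By Lemma 7.3, the cohomology sheaves of $\Psi(F)$ therefore have total rank at most $r|\mu-1|$. If $0<\mu<2$, a core of $\Psi(F)$ has rank less than $r$. This contradicts minimality and proves (c).

By (a) and (c), the coset $\xi\cdot f+\lambda\mathbb Z$ misses $(-2,0)\cup(0,2)$. So for every $\xi\in\Xi$ and every genus one fibration:
$$\lambda\ne1;\qquad \xi\cdot\tfrac f\lambda\in\mathbb Z\ \text{ if }\lambda\in\{2,3\};\qquad \xi\cdot\tfrac f\lambda\in\tfrac12\mathbb Z\ \text{ if }\lambda=4.\tag{7.4}$$

*(d) Enriques and K3 surfaces.*

Here $\lambda\le3$. By (b) and (7.4), we have $\xi\cdot u\in\mathbb Z$ for every isotropic $u\in N^*$.

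We claim that $N^*$ is generated by isotropic vectors. An even lattice $\mathbb U\oplus T$ has this property: it is generated by the standard basis $e,e'$ of $\mathbb U$ and the vectors $e-\frac{t^2}2e'+t$ for $t\in T$. This settles the Enriques case.

In the K3 case we use Nikulin's criterion [Ni, 1.13.5]. An even indefinite lattice splits off $\mathbb U$ if its rank exceeds the minimal number of generators of its discriminant group by at least three.

If $\sigma\le9$, then $N$ splits off $\mathbb U$. So some fibration has $\lambda=1$, contrary to (7.4). Thus $\sigma=10$. The rescaled lattice $N^*(p)$ is even; this is automatic for $p=3$ and was recalled above for $p=2$. It has rank 22 and discriminant group $(\mathbb Z/p)^2$, so it splits off $\mathbb U$. This proves the claim.

It follows that $\xi\in N$. After twisting, we may assume $c_1(F)\equiv0$. Riemann–Roch and $\chi(F,F)=0$ give
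$$\chi(F)=\chi(F^*\otimes\omega)=\tfrac r2\,\chi(\mathcal O_X)>0.$$
Both $F$ and $F^*\otimes\omega$ are minimal, hence stable. Their reduced Hilbert polynomial is smaller than that of $\mathcal O_X$, so neither has a nonzero section. By Serre duality $\chi(F)\le0$, a contradiction.

*(e) (Quasi-)bielliptic surfaces.*

By (7.4), we are in case (ii) or (iii) of Lemma 7.2. After twisting, either $\xi=0$, or we are in case (iii) and $\xi=e_j/2$ for some $j$. As $\chi(F,F)=0$, we have $\operatorname{ch}(F)=(r,r\xi,0)$. By Proposition 6.3, some $G\in D(X)$ satisfies
$$1=\chi(G,F)=r\big(\chi(G)-\xi\cdot c_1(G)\big).$$

If $\xi=0$, then $r=1$, and $F$ is a line bundle. This is impossible, because $\operatorname{Pic}(X)$ has dimension one and $F$ is a $Y$-point.

If $\xi=e_j/2$, then $\omega$ has order 4. Taking determinants in $F\otimes\omega\cong F$ gives $4\mid r$. So the right-hand side is even, a contradiction. ∎

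## 8. Proof of Theorem A

**Classification.** If $\omega\not\equiv0$, apply Proposition 5.1. If $\omega\equiv0$, apply (F2), Propositions 6.3 and 6.4, and Theorem 7.1. K3 surfaces with $\rho=22$ and $p\ge5$ have no nontrivial partners by [LO, Theorem 1.1].

**Finiteness.** In case 3, $\omega$ is numerically a nonzero multiple of $f$, so the fibration is unique. The surface $J^b(X)$ depends only on $b$ modulo $\lambda$. Abelian surfaces have finitely many partners by [Or2, Corollary 2.20]. K3 surfaces have finitely many by [BM] and the Lefschetz principle if $p=0$, and by [LO] if $p\ge5$.

It remains to treat K3 surfaces with $p\in\{2,3\}$ and $\rho\ne22$. Proposition 6.4 allows us to use the specialisation argument of [LO].

Such a surface has finite height, by Artin's conjecture ([MP] for $p=3$; [KM, IIK] for $p=2$). So it has a smooth projective lift $\mathcal X$ over $W(k)$ with $\operatorname{Pic}(\mathcal X)=\operatorname{Pic}(X)$. This is [LM, Corollary 4.2]; as noted at the end of that paper, its finite height argument holds in all characteristics.

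Write a partner as $Y=M_H(v)$ as in Proposition 6.4. The classes $H$, $v$ and $w$ lift to $\mathcal X$. Let $\mathcal Y\to\operatorname{Spec}W(k)$ be the relative moduli space. It is projective. Its strictly semistable locus is closed and misses the special fibre, so it is empty. By (F3), there is a universal family.

The obstruction to lifting a stable sheaf $G$ across a small extension lies in $\operatorname{Ext}^2(G,G)$. The trace maps this group isomorphically to $H^2(\mathcal O_X)$. It sends the obstruction to that for $\det G$, which vanishes because all line bundles lift. So $\mathcal Y$ is smooth over $W(k)$.

By Lemma 6.1, the geometric generic fibre of $\mathcal Y$ is a partner of that of $\mathcal X$. By the characteristic zero case, it lies in one of finitely many isomorphism classes.

Suppose $\mathcal Y_1$ and $\mathcal Y_2$ have isomorphic geometric generic fibres. The isomorphism is defined over a finite extension of the fraction field of $W(k)$. The special fibres are not ruled, so they are birational by Matsusaka–Mumford [MM, Theorem 1]. Being K3 surfaces, they are isomorphic. Hence $X$ has finitely many partners. ∎

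**Corollary 8.1.** *A surface that admits a quasi-elliptic fibration has no nontrivial partner.*

*Proof.* We exclude the three cases of Theorem A. An abelian surface contains no rational curve. A quasi-elliptic K3 surface has $\rho=22$ [RS]. In case 3, $\omega$ is numerically a nonzero multiple of $f$, so the elliptic fibration is the only genus one fibration. ∎
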